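\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremNN}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exampleth}[theorem]{Example}
\newenvironment{example}{\begin{exampleth}}{\hfill$\diamond$\end{exampleth}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
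\newcommand{\oX}{\overline{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wc}[1]{\langle #1\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\codim}{codim}

\title{Geometric tropicalization beyond combinatorial normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cueto expressed the weighted tropical variety of a smooth subvariety of a
torus through the boundary intersection numbers of a $\QQ$-factorial
compactification with combinatorial normal crossings. We determine how far
this formula extends. In any dimension and characteristic, it holds on a
compactification and on all those dominating it if and only if every
boundary stratum satisfies an explicit dimension inequality. For surfaces
the inequality characterizes the formula on a single compactification, and
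we show that for threefolds it does not. Under the same inequality, we
remove $\QQ$-factoriality by replacing intersection numbers with residues
along flags.
\end{abstract}
\maketitle

\section{Introduction}

Geometric tropicalization, due to Hacking, Keel and Tevelev~\cite[\S2]{HKT},
recovers the tropical variety $\cT X$ of a $d$-dimensional subvariety $X$ of
a torus $\TT$ from a compactification $\oX$. Each boundary component $D_i$
defines a valuation, and hence a cocharacter $v_i$ of $\TT$. For a simple
normal crossing boundary, $\cT X$ is the union of the cones spanned by the
vectors of components that meet.

Sturmfels and Tevelev~\cite{ST} proposed to drop transversality and to keep
only \emph{combinatorial normal crossings} (cnc): any $l$ components meet in
codimension $l$ or not at all. The main theorem of Cueto~\cite{Cueto} carries
this out in characteristic zero, for $X$ smooth and $\oX$ normal and
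$\QQ$-factorial. It also gives the multiplicities:
\begin{equation}\label{eq:cueto}
\cT X=\sum_{i_1<\dots<i_d}(D_{i_1}\cdots D_{i_d})\,\wc{v_{i_1},\dots,v_{i_d}}.
\end{equation}
The brackets denote the cone spanned by $d$ vectors, weighted by their
lattice index.

The right side of~\eqref{eq:cueto} makes sense however the boundary divisors
meet, so one can ask when the formula is true. One obstruction is well
known~\cite[Remark~2.7]{ST}. The divisors through a point may span a cone of
dimension larger than $d$, while $\dim\cT X=d$ by the theorem of Bieri and
Groves~\cite{BG}. We show that there is just one further obstruction. Given a
stratum $Z$ of the boundary, let $\sigma_Z$ be the cone spanned by the vectors
of the divisors containing $Z$. The characters orthogonal to $\sigma_Z$
restrict to rational functions on $Z$. Let $\delta(Z)$ be their transcendence
degree plus $\dim\sigma_Z$. We call $Z$ \emph{excessive} if $\delta(Z)>d$, or
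if $\delta(Z)=d$ and $\sigma_Z$ is a linear space. The following statement
summarizes Theorems~\ref{thm:main}, \ref{thm:single}, \ref{thm:converse}
and~\ref{thm:flags}.

\begin{theoremNN}
Let $\oX$ be a normal compactification of a $d$-dimensional closed subvariety
$X\subset\TT$, over an algebraically closed field of any characteristic.
\begin{enumerate}
\item If no stratum is excessive, then $\cT X$ is an explicit weighted sum of
cones indexed by flags in the boundary. Moreover, \eqref{eq:cueto} holds on
every compactification with $\QQ$-Cartier boundary that dominates $\oX$,
including $\oX$ itself if the $D_i$ are $\QQ$-Cartier.
\item If the $D_i$ are $\QQ$-Cartier and some stratum is excessive, then
\eqref{eq:cueto} fails on $\oX$ or on a single blow-up of $\oX$ with its
induced boundary. If $d=2$, it fails on $\oX$.
\end{enumerate}
\end{theoremNN}

Part (1) allows any number of divisors to meet, in any codimension, and the
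intersection numbers may be negative. If the cones $\sigma_Z$ are strictly
convex, its hypothesis says only that they have dimension at most $d$. Every
cnc boundary satisfies the hypothesis. In particular, we obtain both the support and the
multiplicity statements of~\cite{Cueto} for all normal cnc compactifications
(Corollary~\ref{cor:cnc}). The blow-up in part (2) cannot be omitted for
$d\geq3$ (Example~\ref{ex:threefold}).

A textbook account of the cnc case is given in~\cite[\S6.5]{MS}. The theory has
been extended to toroidal embeddings by Luxton and Qu~\cite{LQ} and
Gross~\cite{Gross}, to log-regular varieties by Ulirsch~\cite{Ulirsch}, and to
strictly semistable pairs by Gubler, Rabinoff and Werner~\cite{GRW}. For closures
in toric varieties that miss all orbits of codimension larger than $d$, see
\cite[Proposition~3.9]{ST}. In these settings a stratum whose cone has
dimension $l$ has codimension at least $l$, which we do not require.
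Aluffi~\cite{Aluffi} has related formulas for multidegrees of monomial maps,
also under crossing hypotheses.

In Section~\ref{sec:geom} we prove~\eqref{eq:cueto} by comparing the strict and
total transforms of $\oX$ under a toric modification, with no resolution of
singularities. Such comparisons are familiar in logarithmic intersection
theory; see Molcho and Ranganathan~\cite{MR}. Section~\ref{sec:excess} proves
the converse. Section~\ref{sec:flags} treats boundaries that are not
$\QQ$-Cartier, using the reciprocity laws of Parshin and Kato. Flag symbols on
toroidal varieties were studied by Soprounov~\cite{Soprounov}, and Milnor
$K$-theory was applied to tropical geometry by Liu~\cite{Liu} and
Mikami~\cite{Mikami}. We close with parametric surfaces and two open questions.

\section{Geometric tropicalization for $\QQ$-Cartier boundaries}\label{sec:geom}

In this section we define excessive strata and show that they account for
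every failure of~\eqref{eq:cueto}. We work with maps to a torus, so that
singular subvarieties and implicitization are covered together.

\begin{notation}
The field $k$ is algebraically closed, and varieties are irreducible. The
torus $\TT$ has character lattice $M$ and cocharacter lattice $N$. A rational
subspace $L\subset N_\RR$ defines a subtorus $\TT_L$. A cone $\tau$ of a fan
defines an orbit $O(\tau)$ with closure $V(\tau)$.

For linearly independent $a_1,\dots,a_r\in N_\QQ$, write
$a_1\wedge\dots\wedge a_r$ as $q>0$ times a primitive element of $\bigwedge^rN$.
Then $\wc{a_1,\dots,a_r}$ is the cone they span, with weight $q$. For dependent
vectors it is zero. A point of $N_\RR$ is \emph{$r$-generic} if the smallest
rational subspace containing it has dimension $r$. Two sums of weighted
$r$-dimensional cones are equal if they have the same total weight at all
$r$-generic points.

We fix a complete normal variety $\oX$ of dimension $d\geq1$ and a rational map
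$f\colon\oX\dashrightarrow\TT$. The pullback of the character $u\in M$ is
$\chi^u$. Valuations are trivial on $k$, and a real valuation $\nu$ gives the
point $[\nu]\colon u\mapsto\nu(\chi^u)$ of $N_\RR$. If $f$ is generically
finite, $\cT f$ is the weighted tropical variety of the closure of its image,
multiplied by $\deg f$. Otherwise $\cT f=0$.
\end{notation}

We use three standard facts about a subvariety $W\subset\TT$; see
\cite{BG,Tevelev} and \cite[Theorem~1.1, Lemma~3.2]{ST}.
\begin{itemize}
\item[(T1)] The fan $\cT W$ has pure dimension $\dim W$ and positive weights. It
contains $[\nu]$ for all real valuations $\nu$ of $k(W)$.
\item[(T2)] For a sufficiently fine smooth complete fan, the weight of $\cT W$
on a cone $\tau$ of dimension $\dim W$ is $\overline W\cdot V(\tau)$, and
$\overline W$ misses the orbits of larger codimension.
\item[(T3)] Tropicalization commutes with push-forward along homomorphisms of
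tori. In particular, composing $f$ with the $q$th power map multiplies $\cT f$
by $q^d$.
\end{itemize}

\begin{definition}
A \emph{boundary} for $f$ is a family of effective Weil $\QQ$-divisors
$D_1,\dots,D_m$ on $\oX$, with vectors $v_1,\dots,v_m\in N_\QQ$, such that
\begin{equation}\label{eq:div}
\divi\chi^u=\sum_i u(v_i)\,D_i\qquad\text{for all }u\in M.
\end{equation}
We put $\partial\oX=\bigcup D_i$ and $X=\oX\smallsetminus\partial\oX$. A
\emph{stratum} is an irreducible component of $\bigcap_{i\in I}D_i$ for some
$I\neq\emptyset$. The boundary is \emph{prime} if the $D_i$ are distinct prime
divisors, in which case $v_i=[\val_{D_i}]$. It is \emph{$\QQ$-Cartier} if every
$D_i$ is. We then write $(D_I)$ for the intersection number of the $D_i$ with
$i\in I$, and set
\[
\cB(\oX)=\sum_{|I|=d}(D_I)\,\wc{v_I}.
\]
\end{definition}

Thus~\eqref{eq:cueto} reads $\cB(\oX)=\cT f$. For a subvariety
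$Z\subsetneq\oX$, let $I(Z)=\{i: Z\subset D_i\}$, and let $Z^\circ$ be the
complement in $Z$ of the other $D_i$. Let $\sigma_Z$ and $L_Z$ be the cone and
the subspace spanned by the $v_i$ with $i\in I(Z)$. Normality
and~\eqref{eq:div} imply:
\begin{itemize}
\item[(N)] If $u\in M$ is nonnegative on $\sigma_Z$, then $\chi^u$ is regular
along $Z^\circ$. It is a unit there if $u\in L_Z^\perp$, and it vanishes on
$Z^\circ$ otherwise.
\end{itemize}
Hence $[\nu]\in\sigma_Z$ whenever $\nu$ has center $Z$. Also, the characters in
$L_Z^\perp$ define a morphism $f_Z\colon Z^\circ\to\TT/\TT_{L_Z}$. Let
$W_Z\subset\TT$ be the preimage of the closure of $f_Z(Z^\circ)$.

\begin{definition}
Put $\delta(Z)=\dim W_Z=\dim L_Z+\dim f_Z(Z^\circ)$. The subvariety $Z$ is
\emph{excessive} if $\delta(Z)>d$, or if $\delta(Z)=d$ and $\sigma_Z=L_Z$.
\end{definition}

An excessive subvariety lies in $\partial\oX$. It is contained in a stratum with
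the same index set, and this stratum is again excessive. So only finitely
many subvarieties need to be tested.

Let $\pi\colon\oX'\to\oX$ be a birational morphism from a complete normal
variety, equipped with a boundary for $f\circ\pi$. We say that $\oX'$
\emph{dominates} $\oX$ if $\sigma_{Z'}\subset\sigma_{\pi(Z')}$ for all
$Z'\subsetneq\oX'$. By (N), this is automatic if the boundary of $\oX'$ is prime.

\begin{lemma}\label{lm:basic}\leavevmode
\begin{enumerate}
\item Every $Z$ contains a closed point $p$ with $\dim\sigma_p\geq\delta(Z)$.
\item If $Z$ is excessive, then $|I(Z)|>\codim Z$, and $|I(p)|>d$ for some
$p\in Z$.
\item Suppose that $\dim\sigma_p\leq d$ for all $p\in\oX$ and that $\oX'$
dominates $\oX$. If $Z'\subset\oX'$ is excessive, then so is $\pi(Z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $r=\dim f_Z(Z^\circ)$. Choose $u_1,\dots,u_r\in M\cap L_Z^\perp$ whose
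characters are algebraically independent on $Z$, and a real valuation of $k(Z)$
taking $\QQ$-linearly independent values on them. Let $p$ be a closed point of
its center. Characters in $L_p^\perp$ are units at $p$, so no nonzero integer
combination of the $u_j$ lies in $L_p^\perp$. As $L_p^\perp\subset L_Z^\perp$,
we get $\dim L_p\geq\dim L_Z+r$.

(2) A nonempty family whose cone is a linear space is linearly dependent. So
both kinds of excessive subvariety satisfy $|I(Z)|-\dim L_Z+\delta(Z)>d$. The
first claim follows from $\delta(Z)-\dim L_Z\leq\dim Z$. For $p$ as in (1) we
have $|I(p)|\geq|I(Z)|+\dim L_p-\dim L_Z>d$.

(3) By (1), $\delta\leq d$ on both varieties, so $\sigma_{Z'}=L_{Z'}$. Put
$Z=\pi(Z')$. Since $W_{Z'}\subset W_Z$, we have $\delta(Z)=d$. If $u\in M$ is
nonnegative on $\sigma_Z$, it vanishes on $L_{Z'}\subset\sigma_Z$. Then $\chi^u$
is a unit at the generic point of $Z'$, and (N) forces $u\in L_Z^\perp$. Hence
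$\sigma_Z=L_Z$.
\end{proof}

By (3), the absence of excessive strata passes to all dominating varieties.
Here is the main result of this section.

\begin{theorem}\label{thm:main}
Assume that the boundary is $\QQ$-Cartier.
\begin{enumerate}
\item The difference $\cB(\oX)-\cT f$ is supported on the union of the cones
$\sigma_p$, where $p$ runs over the points of the excessive strata. In
particular, $\cB(\oX)=\cT f$ if no stratum is excessive.
\item If $\dim\sigma_p\leq d$ for all $p$, then
$\cB(\oX)=\cT f+\sum_Ze_Z\,\cT W_Z$ for some $e_Z\in\QQ$, where $Z$ runs over the
excessive strata.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $(D_i,v_i)$ by $(qD_i,v_i/q)$ changes nothing. Composing $f$ with the
$q$th power map multiplies $\cB(\oX)$ and $\cT f$ by $q^d$, and each $\cT W_Z$
by a positive number. So we may assume that the $D_i$ are Cartier and that
$v_i\in N$. Let $A\colon\RR^m\to N_\RR$ send the $i$th basis vector to $v_i$, and
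let $\lambda\colon\Gm^m\to\TT$ be the corresponding homomorphism.

Choose a smooth projective fan $\Sigma$ in $N_\RR$, with toric variety $Y$. We
take it so fine that (T2) applies to the image of $f$ and to $W_Z$ for all strata
$Z$. We also require that each nonzero cone $A(\RR^I_{\geq0})$, for
$I\subset\{1,\dots,m\}$, be a union of cones of $\Sigma$, and that some ray of
$\Sigma$ meet its relative interior.

The cones $\RR^I_{\geq0}\cap A^{-1}(\tau)$, for $\tau\in\Sigma$, form a fan $\Phi$
subdividing the orthant. Each of them maps \emph{onto} a cone of $\Sigma$,
because $A(\RR^I_{\geq0})\cap\tau$ is a convex union of faces of $\tau$. The toric
variety $Y_\Phi$ is proper and birational over $\Aff^m$, and $\lambda$ extends to
a morphism $Y_\Phi\to Y$.

Let $\cA$ be the total space of $\bigoplus\OO(D_i)$, with canonical section
$s\colon\oX\to\cA$. Let $\cY\to\oX$ be the associated bundle with fiber $Y_\Phi$.
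The natural map $b\colon\cY\to\cA$ is proper, and it is an isomorphism over the
open torus bundle $\cA^\circ\subset\cA$. On an open set $U$ where the $D_i$ have
equations $h=(h_1,\dots,h_m)$, identity~\eqref{eq:div} gives
$f=f_U\cdot\lambda(h)$ for a morphism $f_U\colon U\to\TT$. The maps
\[
U\times Y_\Phi\to Y,\qquad (y,\xi)\mapsto f_U(y)\,\lambda(\xi)
\]
are compatible with changes of the equations. They glue to a morphism
$g\colon\cY\to Y$, and $g\circ s=f$ on $X$.

The scheme $\tX=b^{-1}(s(\oX))$ is complete. Since $s$ is a regular embedding of
codimension $m$, we have the class $\alpha=s^![\cY]\in A_d(\tX)$ of
\cite[\S6.2]{Fulton}. The part of $\tX$ over $X$ is a copy of $X$, on which
$\alpha$ restricts to $[X]$. Denoting its closure by $X^\dagger$, we can write
\begin{equation}\label{eq:alpha}
\alpha=[X^\dagger]+R,
\end{equation}
where $R$ is a $d$-cycle lying over $\partial\oX$. By (T2) and
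Lemma~\ref{lm:weights} below, the weight of $\cB(\oX)-\cT f$ on a $d$-dimensional
cone $\tau\in\Sigma$ is $g_*R\cdot V(\tau)$.

Only the components $R_0$ of $R$ with $\dim g(R_0)=d$ contribute. The generic
point of such a component lies over $Z^\circ$ for some stratum $Z$, and $Z$ is
excessive by Lemma~\ref{lm:image} below. If a point of $R_0$ over $p\in Z$ maps
to $V(\tau)$, the same lemma applied to $p$ gives $\tau\subset\sigma_p$. This
proves (1). Under the hypothesis of (2) we have $\delta(Z)=d$, and the only
$d$-dimensional piece in Lemma~\ref{lm:image} comes from the zero cone. Hence
$g(R_0)=\overline{W_Z}$, and (2) follows from (T2).
\end{proof}

\begin{lemma}\label{lm:weights}
The weight of $\cB(\oX)$ on a $d$-dimensional cone $\tau\in\Sigma$ equals
$g_*\alpha\cdot V(\tau)$.
\end{lemma}

\begin{proof}
For $\rho\in\Phi$, let $\cV(\rho)\subset\cY$ be the subbundle with fiber
$V(\rho)$. If $A(\rho)$ contains $\tau$, then $\rho$ has a $d$-dimensional face
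mapping onto $\tau$. To find one, choose a point in the relative interior of
$\tau$, take a vertex of its fiber in $\rho$, and take the smallest face
containing that vertex. Therefore $g^{-1}(V(\tau))$ is the union of the
$\cV(\rho)$ with $\dim\rho=d$ and $A(\rho)=\tau$.

In particular, the pullbacks of the $d$ toric divisors $G_1,\dots,G_d$ through
$V(\tau)$ meet properly. Transversally to $\cV(\rho)$, their equations are, up to
units, the components of a finite toric map to $\Aff^d$. This map has a single
point over the origin, and its degree is the index $n_\rho$ of
$A(\ZZ^m\cap\RR\rho)$ in $N\cap\RR\tau$. Thus
\[
g^*G_1\cdots g^*G_d\cdot[\cY]=\sum_\rho n_\rho[\cV(\rho)].
\]
The map $s^!$ commutes with Chern classes and with proper push-forward
\cite[Theorem~6.2, Proposition~6.3]{Fulton}. Hence
$g_*\alpha\cdot V(\tau)=\sum_\rho n_\rho\deg s^!b_*[\cV(\rho)]$.

Let $\RR^I_{\geq0}$ be the smallest face of the orthant containing $\rho$. Then
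$b$ maps $\cV(\rho)$ onto the subbundle of $\cA$ where the coordinates in $I$
vanish. If $|I|>d$, the dimension drops and the term is zero. If $|I|=d$, the map
is birational and the term is $n_\rho\,(D_I)$, with $n_\rho$ the weight of
$\wc{v_I}$. There is exactly one such $\rho$ for each $I$ of size $d$ with
$\tau\subset A(\RR^I_{\geq0})$.
\end{proof}

\begin{lemma}\label{lm:image}
Let $Z\subset\partial\oX$ be a subvariety. The image under $g$ of the part of
$\tX$ over $Z^\circ$ is the union of the preimages of $f_Z(Z^\circ)$ under the
maps $O(\tau)\to\TT/\TT_{L_Z}$. Here $\tau$ runs over the cones of $\Sigma$ whose
relative interior lies in that of $\sigma_Z$. This image has dimension at least
$d$ if and only if $Z$ is excessive.
\end{lemma}

\begin{proof}
Put $I=I(Z)$ and take $y\in Z^\circ$. The fiber of $\tX$ over $y$ is the fiber of
$Y_\Phi\to\Aff^m$ over $h(y)$. It consists of one $\Gm^I$-orbit in $O(\rho)$ for
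each $\rho\in\Phi$ with relative interior in $\RR^I_{>0}$. The images
$\tau=A(\rho)$ are the cones in the statement. Since
$\lambda(\Gm^I)=\TT_{L_Z}$, the map $g$ sends each such orbit onto the fiber of
$O(\tau)\to\TT/\TT_{L_Z}$ over $f_Z(y)$. This proves the first claim.

The piece indexed by $\tau$ has dimension $\delta(Z)-\dim\tau$. The zero cone
occurs exactly when $\sigma_Z=L_Z$. Otherwise a ray occurs, by the choice of
$\Sigma$. So the image has dimension $\delta(Z)$ in the first case and
$\delta(Z)-1$ in the second.
\end{proof}

\section{Geometric tropicalization for excessive boundaries}\label{sec:excess}

In this section all boundaries are $\QQ$-Cartier, and we prove the converse of
Theorem~\ref{thm:main}. We begin with two situations in which the error term
cannot cancel.

\begin{theorem}\label{thm:single}
Suppose that some stratum is excessive. If all excessive strata are points, or
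if all $D_i$ are ample, then $\cB(\oX)\neq\cT f$.
\end{theorem}

\begin{proof}
We keep the construction from Theorem~\ref{thm:main}. Let $H$ be very ample on
$Y$. The classes of the $V(\tau)$ generate the Chow groups of $Y$, so it suffices
to prove that $H^d\cdot g_*R>0$.

Let $P$ be the intersection of $d$ general members of $|H|$. Their pullbacks meet
properly on $\cY$, on $X^\dagger$, and on each component of
$\cY\smallsetminus\cA^\circ$ and $X^\dagger\smallsetminus X$. Their product on
$\cY$ is therefore a positive $m$-cycle $\gamma$ with support $g^{-1}(P)$, all of
whose components meet $\cA^\circ$. So $b_*\gamma$ is a positive cycle with support
$b(g^{-1}(P))$. The class $s^!b_*\gamma$ has degree $H^d\cdot g_*\alpha$. It lives
on the closed set $S=s^{-1}(b(g^{-1}(P)))$, which is the image of
$\tX\cap g^{-1}(P)$ in $\oX$.

The set $S\cap X=f^{-1}(P)$ is finite, and it contributes
$H^d\cdot g_*[X^\dagger]$. By~\eqref{eq:alpha}, the complementary closed set
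$S_\partial=S\cap\partial\oX$ contributes $H^d\cdot g_*R$. Now $P$ meets every
closed subset of $Y$ of dimension at least $d$, and it misses any prescribed
subset of smaller dimension. By Lemma~\ref{lm:image}, $S_\partial$ is nonempty and
lies in the union of the excessive strata.

If these strata are points, each point of $S_\partial$ is a proper component of
the intersection. It has positive multiplicity by~\cite[Proposition~7.1]{Fulton}.
In general, the contribution of $S_\partial$ is the intersection number of the
zero section of $\cA|_{S_\partial}$ with a nonzero positive sum of
$m$-dimensional cones. An $m$-dimensional cone in an ample bundle of rank $m$ on
a projective variety meets the zero section positively~\cite[Theorem~II]{FL}.
This settles the ample case.
\end{proof}

For the general case we use a blow-up. Let $Z\subset\partial\oX$ be a subvariety
and let $\mathfrak a$ be an ideal sheaf with zero set $Z$. Let
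$\pi\colon\oX'\to\oX$ be the normalized blow-up of $\mathfrak a$, and write
$\mathfrak a\OO_{\oX'}=\OO(-E)$. For $i\in I(Z)$, choose rational numbers $m_i>0$
such that $\pi^*D_i-m_iE$ is effective. Put $m_i=0$ for the other indices. The
\emph{induced boundary} consists of the divisors $\pi^*D_i-m_iE$ with vectors
$v_i$, together with $E$ and the vector $v_0=\sum m_iv_i$. It
satisfies~\eqref{eq:div}, and $\oX'$ dominates $\oX$.

\begin{theorem}\label{thm:converse}
If some stratum is excessive, there is a blow-up as above with
$\cB(\oX')\neq\cB(\oX)$. Consequently, $\cB(\oX')=\cT f$ holds for all $\oX'$ with
$\QQ$-Cartier boundary dominating $\oX$ if and only if no stratum of $\oX$ is
excessive.
\end{theorem}

The effect of a blow-up is governed by the following expression. Given
$c\geq1$ and a list $a=(a_1,\dots,a_r)$ in $N_\QQ$ with sum $a_0$, we set
\[
\beta_c(a)=\sum_{|J|=c}\wc{a_J}-\sum_{|J|=c-1}\wc{a_0,a_J},
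\qquad J\subset\{1,\dots,r\}.
\]

\begin{proof}
The second assertion follows from the first, Theorem~\ref{thm:main} and
Lemma~\ref{lm:basic}(3). If a closed point is excessive, we blow it up and apply
Lemmas~\ref{lm:blowup}(1) and~\ref{lm:beta} below.

Otherwise $\delta\leq d$ everywhere, by Lemma~\ref{lm:basic}(1). Choose an
excessive subvariety $Z$ of least dimension. Then $f_Z$ is generically finite.
If it were not, the closure of a closed point of its generic fiber would be a
smaller excessive subvariety. Hence $c=\codim Z$ equals $\dim L_Z$.

Let $\tZ$ be the normalization of $Z$. The pullbacks of the $D_j$ with
$j\notin I(Z)$, with the vectors $v_j$ modulo $L_Z$, form a boundary for $f_Z$ on
$\tZ$. A proper subvariety of $\tZ$ with image $Z_1\subsetneq Z$ has cone
$\sigma_{Z_1}/L_Z$ and invariant $\delta(Z_1)-c$. It is not excessive, because
$Z_1$ is not and $L_Z\subset\sigma_{Z_1}$. By Theorem~\ref{thm:main},
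$\cB(\tZ)=\cT f_Z\neq0$. Lemmas~\ref{lm:blowup}(2) and~\ref{lm:beta} show that
blowing up $Z$ changes $\cB$.
\end{proof}

\begin{lemma}\label{lm:blowup}
Let $c=\codim Z$, let $e>0$ be the multiplicity of $\mathfrak a$ along $Z$, and
let $a=(m_iv_i)_{i\in I(Z)}$.
\begin{enumerate}
\item If $c=d$, then $\cB(\oX)-\cB(\oX')=e\,\beta_d(a)$.
\item Suppose that $c=\dim L_Z<d$ and that $\beta_c(a)$ is the space $L_Z$ with
constant weight $\kappa$. Then $\cB(\oX)-\cB(\oX')$ is $e\kappa$ times the
preimage of $\cB(\tZ)$ under $N_\RR\to N_\RR/L_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce commuting variables $y_0,\dots,y_m$, and interpret a monomial
$y_{i_1}\cdots y_{i_r}$ as $\wc{v_{i_1},\dots,v_{i_r}}$. Put $\theta=\sum D_iy_i$
and $\psi=\sum m_iy_i-y_0$. Then $\cB(\oX)=\theta^d/d!$ and
$\cB(\oX')=(\pi^*\theta-E\psi)^d/d!$, so
\[
\cB(\oX)-\cB(\oX')=-\sum_{j=1}^d(-E)^j\,\frac{\psi^j}{j!}\,
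\frac{\pi^*\theta^{\,d-j}}{(d-j)!}.
\]
We have $\pi_*E^j=0$ for $0<j<c$, and $-\pi_*(-E)^c=e[Z]$ by
\cite[\S4.3]{Fulton}. Terms with $j>\dim L_Z$ vanish, as their vectors are
dependent. In both cases only $j=c$ remains, and $\psi^c/c!$ represents
$\beta_c(a)$. This gives (1). In (2), the remaining factor
$[Z]\cdot\theta^{d-c}/(d-c)!$ represents $\cB(\tZ)$ modulo $L_Z$. Since lattice
indices are multiplicative in the exact sequence
$0\to N\cap L_Z\to N\to N/(N\cap L_Z)\to0$, the claim follows.
\end{proof}

\begin{lemma}\label{lm:beta}
If $a_1,\dots,a_r$ span a space of dimension larger than $c$, then
$\beta_c(a)\neq0$. If their cone is a linear space $L$ of dimension $c$, then
$\beta_c(a)$ is $L$ with a nonzero constant weight.
\end{lemma}

\begin{proof}
After scaling, the $a_i$ are cocharacters. Take general linear forms
$\ell_1,\dots,\ell_r$ on $\Aff^c$ and consider the map
$f_0=\prod a_i(\ell_i)$ on $\PP^c$. The hyperplanes $\ell_i=0$ with vectors $a_i$,
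and the hyperplane at infinity with vector $-a_0$, form a boundary. The origin is
excessive by hypothesis. No other subvariety is, by Lemma~\ref{lm:basic}(2).

Blow up the origin, with $m_i=1$ for the hyperplanes through it. No $c+1$
divisors of the induced boundary meet. By Lemma~\ref{lm:basic}(2),
Theorem~\ref{thm:main} and Lemma~\ref{lm:blowup}(1), we get
$\beta_c(a)=\cB(\PP^c)-\cT f_0$. This is nonzero by Theorem~\ref{thm:single}. In
the second case it is a multiple of $L$, by Theorem~\ref{thm:main}(2).
\end{proof}

\begin{remark}
The induced boundary need not be prime. Suppose, however, that $\oX$ is smooth
with prime boundary and that $k$ has characteristic zero. Then an excessive
stratum forces~\eqref{eq:cueto} to fail on a smooth compactification with prime
boundary. Indeed, choose $Z$ as in the proof of Theorem~\ref{thm:converse}, and
make it smooth by blowing up smooth centers over its singular locus. The strict
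transform is excessive, and by Lemma~\ref{lm:basic}(3) it has no smaller
excessive subvariety. The proof applies to its ordinary blow-up, with $m_i$ the
multiplicity of $D_i$ along it.
\end{remark}

One might hope that an excessive stratum always destroys the formula on $\oX$
itself. This is false in dimension three, and hence, by taking products with
$\PP^1$, in all higher dimensions.

\begin{example}\label{ex:threefold}
Let $o$ be the origin of $\Aff^3\subset\PP^3$. The ideal
$\mathfrak a=(z,x^2,xy,y^2)$ has multiplicity $4$, and $\mathfrak a(2)$ is
globally generated. Let $X$ be the complement of four general quadrics with
equations in $\mathfrak a$ and four general planes, embedded in its intrinsic
torus. The eight boundary vectors satisfy a single relation, which involves all
of them. So the vectors $v_1,\dots,v_4$ of the quadrics are independent, and
$\beta=\beta_3(v_1,\dots,v_4)$ is nonzero. On the blow-up of $\mathfrak a$, with
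$m_1=\dots=m_4=1$, no four boundary divisors meet. Therefore
\[
\cB(\PP^3)=\cT X+4\beta.
\]

Now blow up the reduced point $o$ instead. This subtracts $\beta$. The strict
transforms of the quadrics are smooth, and they contain a common line $\ell$ in
the exceptional plane. That plane has vector $v_0=v_1+\dots+v_4$. Blowing up a
point of $\ell$ subtracts
\[
\beta_3(v_0,\dots,v_4)=\sum_{|J|=3}\wc{v_J}+\sum_{|J|=2}\wc{v_0,v_J}
-\sum_{|J|=2}\wc{2v_0,v_J}=\beta,
\]
where $J\subset\{1,\dots,4\}$. After blowing up three distinct points of $\ell$,
we reach a smooth projective $\oX$ with prime boundary and $\cB(\oX)=\cT X$. Yet
the strict transform of $\ell$ is excessive, since its cone has dimension four.

We may also replace $\mathfrak a$ by the maximal ideal when choosing the quadrics.
On $\PP^3$ this gives the same boundary complex, vectors and intersection
numbers, but the tropical variety changes by $3\beta$. So no formula in these
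data is valid for all compactifications.
\end{example}

\section{Geometric tropicalization for normal compactifications}\label{sec:flags}

In this section $f$ is generically finite and the boundary need not be
$\QQ$-Cartier. In place of intersection numbers we use residues in Milnor
$K$-theory.

A subvariety $Z'$ of codimension one in $Z$ gives a residue map
$\partial_{Z,Z'}\colon K^M_r(k(Z))\to K^M_{r-1}(k(Z'))$. It is the sum, over the
prime divisors above $Z'$ in the normalization of $Z$, of the tame symbol
followed by the norm. If $y_2,\dots,y_r$ are units along $Z'$, then
\begin{equation}\label{eq:tame}
\partial_{Z,Z'}\{t,y_2,\dots,y_r\}
=\ord_{Z'}(t)\,\{y_2|_{Z'},\dots,y_r|_{Z'}\}.
\end{equation}
Each class has only finitely many nonzero residues. The residue maps form a
complex, and they commute with the proper push-forward defined by norms
\cite{Kato}, \cite[\S\S3--4]{Rost}.

A \emph{flag} $F$ is a chain of subvarieties
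$\oX=Z_0\supset Z_1\supset\dots\supset Z_d$ with $\codim Z_j=j$. We define
$\omega_F\in\bigwedge^dN$ by
\[
\omega_F(u_1\wedge\dots\wedge u_d)=
\partial_{Z_{d-1},Z_d}\cdots\partial_{Z_0,Z_1}\{\chi^{u_1},\dots,\chi^{u_d}\}
\in\ZZ.
\]
Only finitely many $\omega_F$ are nonzero. The facts above have three
consequences.
\begin{itemize}
\item[(F1)] Fix $1\leq j\leq d$ and all members of a flag except $Z_j$. Then
$\sum_{Z_j}\omega_F=0$. For $j=d$, this says that a principal divisor on a
complete curve has degree zero.
\item[(F2)] If $\pi\colon\oX'\to\oX$ is proper and birational, then $\omega_F$ is
the sum of the $\omega_{F'}$ over the flags with $\pi(Z'_j)=Z_j$ for all $j$.
\item[(F3)] We have $\omega_F=\sum_\nu[\nu_1]\wedge\dots\wedge[\nu_d]$. Here $\nu$
runs over the $\ZZ^d$-valued valuations obtained by choosing a prime divisor over
$Z_1$, then a prime divisor of its normalization over $Z_2$, and so on.
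\end{itemize}
For (F3), move all norms to the end, where the residue field is $k$, and
apply~\eqref{eq:tame} to a system of uniformizers. Characters in
$L_{Z_d}^\perp$ are units at $Z_d$, so (F3) gives
$\omega_F\in\bigwedge^dL_{Z_d}$.

Put $w_Z=\sum_{i\in I(Z)}v_i$. This point lies in the relative interior of
$\sigma_Z$. Suppose that no stratum is excessive. If $w_{Z_1},\dots,w_{Z_d}$ are
independent, they form a basis of $L_{Z_d}$, and we define $\mu_F\in\QQ$ by
$\omega_F=\mu_F\,w_{Z_1}\wedge\dots\wedge w_{Z_d}$. Otherwise we put $\mu_F=0$.

\begin{theorem}\label{thm:flags}
If no stratum is excessive, then
\[
\cT f=\sum_F\mu_F\,\wc{w_{Z_1},\dots,w_{Z_d}}.
\]
\end{theorem}

\begin{proof}
We write both sides as sums over flags on the graph of $f$, and we compare the
sums by reciprocity. Fix a $d$-generic point $x$. Let $\Lambda$ be the rational
$d$-dimensional subspace containing it, oriented by a generator $\omega_\Lambda$
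of $\bigwedge^d(N\cap\Lambda)$. If $x$ lies in the cone of
$a_1,\dots,a_d\in N_\QQ$, these vectors form a basis of $\Lambda$, and we let
$\eps(a_1,\dots,a_d)=\pm1$ be its orientation. Otherwise we put
$\eps(a_1,\dots,a_d)=0$.

Choose $\Sigma$ and $Y$ as in the proof of Theorem~\ref{thm:main}. Let $\oX'$ be
the normalized closure of the graph of $f$ in $\oX\times Y$, with projections
$\pi$ and $g$. Given a flag $F'=(Z'_j)$ on $\oX'$, let $\tau_j$ be the cone whose
orbit contains the generic point of $g(Z'_j)$. Then
$\tau_1\subset\dots\subset\tau_d$, and $\dim\tau_d\leq d$ by (T2). If $\nu$ has
center $Z'_j$, then $[\nu]$ lies in $\sigma_{\pi(Z'_j)}$ and in the relative
interior of $\tau_j$. Hence $\tau_j\subset\sigma_{\pi(Z'_j)}$. Let $w'_j$ be the
sum of the primitive generators of $\tau_j$, put $w_j=w_{\pi(Z'_j)}$, and set
\[
C=\sum_{F'}\eps(w_1,\dots,w_d)\,\omega_{F'},\qquad
C'=\sum_{F'}\eps(w'_1,\dots,w'_d)\,\omega_{F'}.
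\]

If the image of $F'$ is not a flag, two of the $w_j$ coincide. So (F2) shows that
$C$ is $\omega_\Lambda$ times the weight at $x$ of the sum in the statement.

Next, $C'$ is $\omega_\Lambda$ times the weight of $\cT f$ at $x$. Both vanish
unless $x$ lies in a $d$-dimensional cone $\tau\in\Sigma$. In that case $x$
lies in a unique maximal cone of the barycentric subdivision of $\tau$. This
orders the primitive generators $r_1,\dots,r_d$ of $\tau$, and the flags
contributing to $C'$ are those where $\tau_j$ is spanned by $r_1,\dots,r_j$ for
all $j$. Apply Lemma~\ref{lm:local} below to the pullbacks of the toric divisors
on the affine chart of $\tau$. Their intersection is complete, since $g(\oX')$
misses the orbits of codimension larger than $d$. The $\omega_{F'}$ of these flags
add up to $(g_*[\oX']\cdot V(\tau))\,r_1\wedge\dots\wedge r_d$, and the claim
follows from (T2).

It remains to prove that $C=C'$. Write
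$\Delta\eps(a_0,\dots,a_d)=\sum_i(-1)^i\eps(a_0,\dots,\widehat{a_i},\dots,a_d)$.
Expanding and telescoping gives the prism identity
\begin{equation}\label{eq:prism}
\sum_{j=1}^d(-1)^{j-1}\Delta\eps(w'_1,\dots,w'_j,w_j,\dots,w_d)
=\eps(w_1,\dots,w_d)-\eps(w'_1,\dots,w'_d)+\sum_{l=1}^d\eta_l,
\end{equation}
where $\eta_l$ collects the terms involving neither $w_l$ nor $w'_l$. Multiply by
$\omega_{F'}$ and sum over all flags. Since $\eta_l$ does not depend on $Z'_l$, it
contributes zero by (F1). So it suffices to show that the left side
of~\eqref{eq:prism} vanishes when $\omega_{F'}\neq0$.

Fix such a flag, and let $Z=\pi(Z'_l)$ for some $l\geq1$. We claim that
$\sigma_Z$ is not a linear space. By (F3), one of the valuations $\nu$ of $F'$
has rank $d$ on $M$. It has rank at least $d-\dim L_Z$ on $M\cap L_Z^\perp$. These
characters are units along $Z$. So their $\nu$-values are the values of their
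restrictions to $Z$ under a valuation of an extension of $k(Z)$. Functions with
linearly independent values are algebraically independent, whence
$\delta(Z)\geq d$. Since $Z$ is not excessive, the claim follows.

The vectors $w'_1,\dots,w'_j,w_j,\dots,w_d$ lie in $\sigma_{\pi(Z'_d)}$, which has
dimension at most $d$. Suppose that they satisfy a nontrivial linear relation
with nonnegative coefficients. If some $w_l$ occurs in it, take $l$ maximal. Then
$\sigma_{\pi(Z'_l)}$ contains $-w_l$, and it has $w_l$ in its relative interior.
So it is a linear space, contrary to the claim. If no $w_l$ occurs, the strict
convexity of $\tau_d$ forces some $w'_i$ to vanish, so $\tau_1=0$. Then all
characters are units along $Z'_1$, and $\omega_{F'}=0$, which is again a
contradiction. There is thus no such relation, and Lemma~\ref{lm:cocycle} below
completes the proof.
\end{proof}

\begin{lemma}\label{lm:local}
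Let $U\subset\oX$ be open, and let $r_1,\dots,r_d\in N_\QQ$ be independent.
Let $E_1,\dots,E_d$ be effective $\QQ$-divisors on $U$ with
$\divi\chi^u|_U=\sum u(r_j)E_j$ for all $u\in M$. Then the $E_j$ are
$\QQ$-Cartier. If $\bigcap E_j$ is complete, then
\[
\sum_F\omega_F=(E_1\cdots E_d)\;r_1\wedge\dots\wedge r_d,
\]
where $F$ runs over the flags with $Z_d\in U$ such that $Z_j\cap U\subset E_l$
exactly when $l\leq j$.
\end{lemma}

\begin{proof}
Choose $q>0$ and $u_j\in M$ with $u_j(r_j)=q$ and $u_j(r_l)=0$ for $l\neq j$. Then
$t_j=\chi^{u_j}$ has divisor $qE_j$ on $U$. Characters orthogonal to all $r_j$ are
units on $U$, so each $\omega_F$ in the sum is a multiple of
$r_1\wedge\dots\wedge r_d$. By~\eqref{eq:tame},
\[
\omega_F(u_1\wedge\dots\wedge u_d)=\prod_j\ord_{Z_j}(t_j|_{Z_{j-1}}).
\]
Now intersect $[U]$ successively with $\divi t_1,\dots,\divi t_d$. A subvariety
contained in a principal divisor has zero product with it
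\cite[Remark~2.3]{Fulton}. So the resulting zero-cycle on $\bigcap E_j$ is the
sum, over our flags, of the points $Z_d$ with the displayed coefficients. Its
degree is $q^d(E_1\cdots E_d)$.
\end{proof}

The next lemma is a form of the cocycle relation for simplicial cones, known from
the theory of Shintani cocycles~\cite{Hill}.

\begin{lemma}\label{lm:cocycle}
Suppose that $a_0,\dots,a_d\in N_\QQ$ span a space of dimension at most $d$ and
satisfy no nontrivial linear relation with nonnegative coefficients. Then
$\Delta\eps(a_0,\dots,a_d)=0$.
\end{lemma}

\begin{proof}
All terms vanish unless the $a_i$ span $\Lambda$ and their cone contains $x$. In
that case $\{c\in\RR^{d+1}_{\geq0}:\sum c_ia_i=x\}$ is a bounded segment. Its
direction has coordinates $(-1)^i\det(a_0,\dots,\widehat{a_i},\dots,a_d)$. As $x$
is $d$-generic, no point of the segment has two zero coordinates. So it has two
distinct endpoints, each with one zero coordinate, and these give the only
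nonzero terms of $\Delta\eps$. One of the two coordinates increases along the
segment and the other decreases, so the two terms have opposite signs.
\end{proof}

We now recover the theorem of~\cite{Cueto} without smoothness,
$\QQ$-factoriality or any restriction on the characteristic. The multiplicity
formula needs the crossing condition only for $d+1$ divisors.

\begin{corollary}\label{cor:cnc}
Suppose that no $d+1$ of the $D_i$ meet. If $|I|=d$, the vectors $v_I$ are
independent and $\bigcap_{i\in I}D_i\neq\emptyset$, then $(D_I)$ is defined and
positive. Moreover, $\cT f=\sum_I(D_I)\wc{v_I}$, summed over these $I$. If the
boundary is cnc, the support of $\cT f$ is the union of all the cones $\sigma_p$.
\end{corollary}

\begin{proof}
No stratum is excessive, by Lemma~\ref{lm:basic}(2). For $I$ as in the statement,
the open set $U=\oX\smallsetminus\bigcup_{j\notin I}D_j$ contains the complete set
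$K=\bigcap_{i\in I}D_i$. So Lemma~\ref{lm:local} applies, and $(D_I)$ is defined.

If $\mu_F\neq0$, the sets $I(Z_j)$ are nonempty and strictly increasing. Hence
$I(Z_j)=\{i_1,\dots,i_j\}$ for an ordering of such an $I$, and
$w_{Z_1}\wedge\dots\wedge w_{Z_d}=v_{i_1}\wedge\dots\wedge v_{i_d}$. For each
ordering, the $\mu_F$ add up to $(D_I)$ by Lemma~\ref{lm:local}. The $d!$ cones so
obtained form the barycentric subdivision of $\wc{v_I}$. Thus
Theorem~\ref{thm:flags} gives the formula.

For positivity, take $t=(t_1,\dots,t_d)\colon U\to\Aff^d$ as in
Lemma~\ref{lm:local}, so that $t^{-1}(0)=K$. Let $\Gamma\supset U$ be the closure
of the graph of $t$ in $\oX\times\Aff^d$, and let
$\Gamma\xrightarrow{h}S\to\Aff^d$ be its Stein factorization. The set $K$ is open
and closed in the fiber over $0$, so $K=h^{-1}(S_0)$ for a finite set $S_0$. As
$h$ is proper, its fibers near $S_0$ lie in $U$. A general fiber of $h$ therefore
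lies in $t^{-1}(\Gm^d)=X$. Being complete, it has finite image under $f$. Since
$f$ is generically finite, so is $h$. Hence $t$ is a system of parameters at each
point of $S_0$. By the projection formula, $q^d(D_I)$ is $\deg h$ times the sum of
the corresponding multiplicities, which is positive.

Finally, let the boundary be cnc. By Carath\'eodory's theorem, it suffices to
show that $w=\sum_{j\in J}c_jv_j$ lies in $\cT f$ whenever the $v_J$ are
independent, their divisors meet, and all $c_j\in\QQ_{>0}$. Take a component $Z$
of $\bigcap_{j\in J}D_j$ of codimension $|J|$. The cnc condition gives $I(Z)=J$.
Choose $u_j\in M$ vanishing on the $v_l$ with $l\in J\smallsetminus\{j\}$, such
that $u_j(w)$ is positive and independent of $j$. The $\chi^{u_j}$ form a system
of parameters of $\OO_{\oX,Z}$. They are analytically independent, so the blow-up
of their ideal has reduced closed fiber $\PP^{|J|-1}_{k(Z)}$. A discrete valuation
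$\nu$ centered at the generic point of this fiber takes the same positive value
on all $\chi^{u_j}$. Since $[\nu]\in L_Z$, it is a positive multiple of $w$. We
conclude by (T1).
\end{proof}

\section{Implicitization of surfaces with multiple boundary points}\label{sec:surfaces}

In~\cite[\S5]{Cueto}, a parametric surface is tropicalized by blowing up all
points that lie on three or more boundary curves. We can now decide when
these blow-ups are needed. By a half-plane we mean a closed half of a
two-dimensional subspace of $N_\RR$.

\begin{corollary}\label{cor:surfaces}
Let $\oX$ be a surface with prime $\QQ$-Cartier boundary, and let $f$ be
generically finite. Then $\cB(\oX)=\cT f$ if and only if, at every point of
$\oX$, the vectors of the boundary curves through that point lie in a half-plane.
\end{corollary}

\begin{proof}
No curve is excessive, by Lemma~\ref{lm:basic}(2). A point is excessive exactly
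when its cone lies in no half-plane. Apply Theorems~\ref{thm:main}
and~\ref{thm:single}.
\end{proof}

\begin{example}
For $a\in\{0,1\}$, consider the birational parameterization
\[
(x,y,z)=\Bigl(\frac{s}{s+t},\ \frac{t^{a+1}}{(s+t)^a},\ 1+s+2t\Bigr)
\]
of the surface defined by $P_a=(z-1)(1-x)^{a+1}-y(2-x)$. The boundary in $\PP^2$
consists of five lines, with vectors
\[
v_1=(1,0,0),\quad v_2=(0,a+1,0),\quad v_3=(-1,-a,0),\quad v_4=(0,0,1),\quad
v_5=(0,-1,-1).
\]
The first three lines pass through the origin, which is the only triple point.

For $a=0$ their vectors span a half-plane, so no blow-up is needed. The sum
$\cB(\PP^2)$ has nine cones of weight one. They are dual to the nine edges of the
Newton polytope of $P_0$, which is a triangular prism.

For $a=1$ their cone is the plane $L=\RR^2\times\{0\}$. All boundary cones still
have dimension at most two, but the formula fails. By Lemma~\ref{lm:blowup}, the
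error is $\beta_2(v_1,v_2,v_3)$, which is $L$ with weight one. So $\cB(\PP^2)$ is
the tropical hypersurface of $(z-1)P_1$. The error term of
Theorem~\ref{thm:main}(2) appears as an extraneous factor of the implicit
equation.
\end{example}

We leave two questions open. The first is to find the exact range of validity
of the flag formula in Theorem~\ref{thm:flags}, since our converse concerns only
formula~\eqref{eq:cueto}. The second is to characterize the compactifications for
which the union of all the cones $\sigma_p$, including those of weight zero or of
lower dimension, equals the tropical variety.

\end{document}
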